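\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ClaimN}[2]{\medskip\noindent\textbf{Claim #1. }\textit{#2}\medskip}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\hd}{\operatorname{hdim}}

\begin{document}

\title[The topological index of a Heegaard splitting]{A topologically minimal, unstabilized Heegaard splitting of genus $g$ has index at most $g-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\V,\W;F)$ be a Heegaard splitting of genus $g\geq 2$ of a compact, orientable $3$-manifold, with $\V$ non-trivial.
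We prove that the disk complex $\D(F)$ is homotopy equivalent to the suspension of a poset of compression bodies in $\V$.
It follows that if $F$ is topologically minimal, then its index is at most $2g-1$, and at most $g-1$ when $F$ is unstabilized.
Both bounds are optimal for every $g$.
We also give the optimal bound on the homotopy dimension of $\D(F)$ in terms of $g$ and the number of stabilizations, outside lens spaces.
\end{abstract}

\maketitle

\section{Introduction and Result}

Our $3$-manifolds are smooth, compact, connected and orientable, and have no spheres in their boundary.
Bachman \cite{Ba} called a surface $F$ \textit{topologically minimal} if its disk complex $\D(F)$ is empty or non-contractible, and he defined the \textit{topological index} of such a surface.
Index one means strongly irreducible, and index two means critical.
Bachman and Johnson \cite{BJ} constructed a Heegaard surface of genus $g$ and index $g-1$ for every $g\geq2$.
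Campisi and Torres \cite{CT} showed that for the genus $g$ splitting of $S^3$, the complex $\D(F)$ is a non-trivial wedge of $(2g-2)$-spheres, so that the index is $2g-1$.
They attribute an earlier, unpublished proof of topological minimality to Appel and Gabai, and Iguchi \cite{Ig} computed the index again in his work on Powell's conjecture.

Less is known about upper bounds.
Kim \cite{K1} proved that for a weakly reducible, unstabilized splitting of genus three in an irreducible manifold, either $\D(F)$ is contractible or $F$ is critical.
He described these complexes further in \cite{K2}, and studied higher genus in \cite{K3}.
For an arbitrary manifold and $g\geq 4$, we know of no earlier bound on the index better than $3g-3$, which comes from the dimension of the curve complex.

In this article we treat every genus, with no hypothesis on the manifold or on the splitting.
The \textit{stabilization number} of a splitting is the largest $k$ such that it is obtained from some splitting by $k$ stabilizations.

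\begin{theorem}\label{theorem-main}
Let $(\V,\W;F)$ be a Heegaard splitting of $M$ of genus $g\geq 2$ and stabilization number $k$.
Then $\D(F)$ is homotopy equivalent to a CW complex of dimension at most $2g-2$, and to one of dimension at most $g+k-2$ unless $M$ is a lens space.
In particular, if $F$ is topologically minimal, then its index is at most $2g-1$, and at most $g-1$ if $F$ is unstabilized.
\end{theorem}

Kim's dichotomy is the case $g=3$, $k=0$.
Theorem \ref{theorem-main} comes from the following description of the homotopy type of $\D(F)$.

\begin{theorem}\label{theorem-model}
Let $(\V,\W;F)$ be a Heegaard splitting of genus at least two with $\V$ non-trivial.
Let $\Z$ be the set of non-trivial compression bodies $C\subset\V$ with $\partial_+C=F$ such that $C\cup\W$ is reducible or $\partial$-reducible, taken up to isotopy and ordered by inclusion.
Then $\D(F)$ is homotopy equivalent to the suspension of $\Z$.
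\end{theorem}

The suspension of the empty set is $S^0$.
Theorem \ref{theorem-model} also extends Kim's criterion for contractibility.
For instance, in the unstabilized genus four case, one graph decides whether $F$ is topologically minimal and what its index is (Corollary \ref{corollary-unstabilized}).

None of the bounds in Theorem \ref{theorem-main} can be lowered.
The bound $2g-1$ is attained in $S^3$ by \cite{CT}, and the others are attained as follows.

\begin{theorem}\label{theorem-sharp}
Let $g\geq 2$.
\begin{enumerate}
\item The Bachman--Johnson surface of genus $g$ and index $g-1$ is unstabilized.
\item For every $k$ with $0\leq k\leq g-2$, there is a splitting of genus $g$ and stabilization number $k$ in a closed, irreducible $3$-manifold such that $\widetilde H_{g+k-2}(\D(F);\mathbb{Z}/2)\neq0$.
\end{enumerate}
\end{theorem}

Note that (2) concerns the top homology of $\D(F)$.
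For $0<k\leq g-2$, we do not know whether the index itself can equal $g+k-1$.

\section{Preliminaries}

Let $F$ be a closed, orientable surface of genus $g\geq2$.
A \textit{curve} is an essential simple closed curve in $F$, usually taken up to isotopy.
A \textit{multicurve} is a set of distinct curves with disjoint representatives.

\begin{definition}
For a multicurve $\sigma$, let $F_\sigma$ be the closed surface obtained by compressing $F$ along $\sigma$.
The \textit{compression body} $F[\sigma]$ is obtained from $F\times I$ by attaching $2$-handles along $\sigma\times\{1\}$ and filling the resulting spheres with balls.
Its boundary consists of $\partial_+=F\times\{0\}=F$ and of $\partial_-$, the union of the non-spherical components of $F_\sigma$.
We write $0$ for the \textit{trivial} compression body $F\times I$, and $\Delta(C)$ for the set of curves bounding disks in a compression body $C$.
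\end{definition}

The next lemma is standard. See Section 2 of \cite{BV}, where (3) is Proposition 2.10.

\begin{lemma}\label{lemma-cb}
Let $A$ and $C$ be compression bodies with $\partial_+A=\partial_+C=F$.
\begin{enumerate}
\item $C$ is irreducible and $\partial_-C$ is incompressible in $C$.
A curve disjoint from $\sigma$ belongs to $\Delta(F[\sigma])$ if and only if it bounds a disk in $F_\sigma$.
\item The set $\Delta(C)$ determines $C$ up to a homeomorphism fixing $F$.
We have $\Delta(A)\subset\Delta(C)$ if and only if $A$ embeds in $C$ by a map fixing $F$, and then we write $A\leq C$.
The embedding is unique up to isotopy, and the closure of $C-A$ is a union of compression bodies, one for each component of $\partial_-A$.
Moreover, $F[\sigma]\leq C$ if and only if $\sigma\subset\Delta(C)$.
\item If the components of $\partial_-C$ have genera $g_i$, then the height $2g-1-\sum(2g_i-1)$ is a strictly increasing function of $C$.
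\end{enumerate}
\end{lemma}

\begin{definition}
With $g_i$ as above, the \textit{rank} of $C$ is $r(C)=g-1-\sum(g_i-1)$.
If $A\leq C$, the \textit{saturation of $A$ in $C$} is the union of $A$ and the solid torus components of $C-A$.
We call $A$ \textit{saturated in $C$} if there are no such components.
\end{definition}

\begin{lemma}\label{lemma-rank}
Let $A\leq C$.
\begin{enumerate}
\item We have $r(A)\leq r(C)$, with equality if and only if each component of $C-A$ is a product or a solid torus.
If $C\neq0$, then $1\leq r(C)\leq g-1$.
\item The compression bodies of rank $r(A)$ between $A$ and $C$ correspond bijectively, preserving order, to the sets of solid torus components of $C-A$.
The largest of them is the saturation of $A$.
\item Saturation in $C$ preserves order.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass from $A$ to $C$ by compressing $\partial_-$ along one essential loop at a time.
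A compression of a torus leaves the rank unchanged, and any other compression raises it by one.
This gives (1).
If $A\leq A'\leq C$, then $A'$ meets each solid torus component of $C-A$ either in a collar or in the whole solid torus.
By Lemma \ref{lemma-cb}(1), its meridian bounds a disk in $A'$ only in the second case.
This gives (2) and (3).
\end{proof}

\begin{definition}
A \textit{Heegaard splitting} $(\V,\W;F)$ of $M$ is a decomposition $M=\V\cup\W$ into compression bodies with $\V\cap\W=\partial_+\V=\partial_+\W=F$.
A \textit{canceling pair} consists of a curve in $\Delta(\V)$ and a curve in $\Delta(\W)$ crossing in exactly one point.
The stabilization number is the largest number of mutually disjoint canceling pairs.
\end{definition}

\begin{theorem}[Haken, see Lemma 1.1 of \cite{CG}; Waldhausen \cite{Wa}; Bonahon and Otal \cite{BO}]\label{theorem-classical}
If $M$ is reducible, then every Heegaard surface of $M$ meets some essential sphere in a single circle.
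Every splitting of $S^3$ is a stabilization of the genus zero splitting, and every splitting of a lens space is a stabilization of a genus one splitting.
\end{theorem}

\begin{definition}[Bachman, \cite{Ba}]
The \textit{disk complex} $\D(F)$ has a vertex for each isotopy class of compressing disks of $F$, and a simplex for each set of classes with disjoint representatives.
If $\D(F)$ is non-empty and non-contractible, the \textit{topological index} of $F$ is the least $n$ with $\pi_{n-1}(\D(F))$ non-trivial.
If $\D(F)$ is empty, the index is $0$.
\end{definition}

It is easier to work with curves than with disks.
Let $\Gamma(\V,\W)$ be the complex whose simplices are the non-empty multicurves contained in $\Delta(\V)\cup\Delta(\W)$, and let $\Gamma(C)$ be the analogous complex for $\Delta(C)$.
A disk in a compression body is determined by its boundary, and disjoint curves bound disjoint disks.
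Hence, under the simplicial map $\D(F)\to\Gamma(\V,\W)$ taking a disk to its boundary, the preimage of each closed simplex is a simplex.
This map is therefore a homotopy equivalence.

\begin{theorem}[McCullough, Theorem 5.3 of \cite{Mc}]\label{theorem-mc}
If $C\neq 0$, then $\Gamma(C)$ is contractible.
\end{theorem}

We identify a poset with its order complex, whose simplices are the finite chains.

\begin{lemma}[Quillen, Section 1 of \cite{Qu}]\label{lemma-quillen}
Let $Q$ be a poset.
\begin{enumerate}
\item An order-preserving map $f:Q\to Q$ with $f(x)\geq x$ for all $x$, or $f(x)\leq x$ for all $x$, is homotopic to the identity.
\item If $Q'\subset Q$ and $\{y\in Q':y\geq x\}$ is contractible for every $x\in Q$, then the inclusion $Q'\to Q$ is a homotopy equivalence.
\end{enumerate}
\end{lemma}

A simplicial complex $X$ is \textit{filtered} by a poset $Q$ if an order-preserving map from the simplices of $X$ to $Q$ is given.
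If $I\subset Q$ is closed downward, the simplices mapped into $I$ form a subcomplex $X_I$.
In particular, we have subcomplexes $X_{\leq x}$ and $X_{<x}$ for $x\in Q$.

\begin{lemma}\label{lemma-glue}
Let $X$ and $Y$ be filtered by a poset whose chains have bounded length, and let $I$ be closed downward.
If a map $f:X\to Y$ restricts to a homotopy equivalence $X_{\leq x}\to Y_{\leq x}$ for every $x\in I$, then it restricts to a homotopy equivalence $X_I\to Y_I$.
\end{lemma}

\begin{proof}
Let $I'$ be $I$ without its maximal elements.
Then $X_I$ is obtained from $X_{I'}$ by attaching $X_{\leq x}$ along $X_{<x}$ for each maximal $x$, and likewise for $Y$.
Apply the gluing lemma for homotopy equivalences and induct on the length of the longest chain in $I$.
\end{proof}

\begin{definition}
For a CW pair, we write $\hd(X,A)\leq d$ if $X$ is homotopy equivalent rel $A$ to a complex obtained from $A$ by attaching cells of dimension at most $d$.
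We put $\hd X=\hd(X,\emptyset)$ and $\hd\emptyset=-1$.
\end{definition}

We will use three elementary facts.
\begin{enumerate}[(H1)]
\item If $X$ is contractible and $\hd A\leq d-1$, then $\hd(X,A)\leq d$, since $X$ is equivalent rel $A$ to the cone on $A$.
\item If $X$ is built from $A$ in finitely many stages, each of which attaches complexes $X_i$ along subcomplexes $A_i$ with $\hd(X_i,A_i)\leq d$, then $\hd(X,A)\leq d$.
\item The join of $A$ with $S^{q-1}$ has $\hd\leq\hd A+q$.
\end{enumerate}

\section{The proof of Theorem \ref{theorem-model}}

We begin with reducible and $\partial$-reducible manifolds.

\begin{lemma}\label{lemma-curve}
Let $P\subset M$ be an essential sphere or a compressing disk for $\partial M$, transverse to $F$.
Then some component of $P\cap F$ is a vertex of $\Gamma(\V,\W)$.
\end{lemma}

\begin{proof}
Suppose that every circle of $P\cap F$ is inessential in $F$.
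Compress $P$ along an innermost disk in $F$.
One of the two resulting surfaces is again an essential sphere or a compressing disk, and it meets $F$ in fewer circles.
Repeating this, we get such a surface in $\V$ or $\W$, contrary to Lemma \ref{lemma-cb}(1).

Hence some circle $c$ is essential in $F$.
Choose $c$ to bound a disk in $P$ whose interior contains no other such circle.
The piece of this disk adjacent to $c$ lies in one compression body, and its other boundary circles are null-homotopic in $F$.
So $c$ is null-homotopic in that compression body, and Dehn's lemma applies.
\end{proof}

For irreducible $M$, the next lemma is due to Bachman \cite{Ba}; see also \cite{Le}.
We need the reducible case as well, so we give a proof.
The family of isotopies in it is modeled on Bachman's, and the passage from level curves to a map on the parameter space follows Ivanov \cite{Iv}.

\begin{lemma}\label{lemma-haken}
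If $M$ is reducible or $\partial$-reducible, then $\Gamma=\Gamma(\V,\W)$ is contractible.
\end{lemma}

\begin{proof}
Let $P$ be as in Lemma \ref{lemma-curve}.
Take a thin product neighborhood $P\times[0,1]$, with levels $P_t$.
By that lemma $\Gamma\neq\emptyset$, so it suffices to show that the inclusion of any finite subcomplex $K\subset\Gamma$ is null-homotopic.

Represent the vertices $c_1,\dots,c_m$ of $K$ by geodesics for a hyperbolic metric on $F$, so that adjacent vertices are disjoint.
Let $D_i$ be a compressing disk with $D_i\cap F=c_i$.
Choose disjoint small balls $B_1,\dots,B_m$ in the interior of $M$ that miss $F$, $P\times[0,1]$ and all the $D_j$.
Join $D_i$ to $B_i$ by an arc missing all the $c_j$ and the other balls.
A thin regular neighborhood $U_i$ of the union of $D_i$, the arc and $B_i$ is a ball.
It misses $B_j$ for $j\neq i$, and it misses $c_j$ whenever $c_j$ is adjacent to $c_i$.
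Let $\psi^i_u$, $0\leq u\leq1$, be an isotopy supported in $U_i$ with $\psi^i_0=\mathrm{id}$ and $\psi_1^i(c_i)\subset B_i$.
For $s\in[0,1]^m$, put
$$\varphi_s=\psi^m_{s_m}\circ\cdots\circ\psi^1_{s_1}.$$
Suppose that $\{c_j:s_j>0\}$ is a simplex of $K$ and $s_i=1$.
Then the factors applied before $\psi^i_1$ fix $c_i$, and those applied after it fix $B_i$.
Therefore
\begin{equation}\label{eq-miss}
\varphi_s(c_i)\cap(P\times[0,1])=\emptyset .
\end{equation}

For each $s$, Sard's theorem gives $t\in(0,1)$ with $\varphi_s^{-1}(P_t)$ transverse to $F$.
By Lemma \ref{lemma-curve}, their intersection contains a vertex of $\Gamma$.
A transverse circle of intersection persists, up to isotopy, when $s$ and $t$ vary slightly.
Hence there are a finite open cover $\{O_a\}$ of $[0,1]^m$, vertices $e_a$ of $\Gamma$, and \textit{distinct} numbers $t_a\in(0,1)$, such that $F\cap\varphi_s^{-1}(P_{t_a})$ contains a representative of $e_a$ for all $s\in O_a$.
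As distinct levels are disjoint, $\{e_a:s\in O_a\}$ is a simplex of $\Gamma$ for every $s$.
A partition of unity $\{\rho_a\}$ subordinate to the cover defines a map
$$G:[0,1]^m\to\Gamma,\qquad G(s)=\sum\rho_a(s)\,e_a .$$

For $x\in K$ with barycentric coordinates $x_i$, define $s(x)\in[0,1]^m$ by $s_i(x)=\min(1,2mx_i)$.
Let $q(x)\in K$ have coordinates proportional to $\max(0,x_i-\frac1{2m})$.
Then $q$ is linearly homotopic to the identity of $K$.
If $c_i$ appears in $q(x)$, then $s_i(x)=1$, so by (\ref{eq-miss}) the curve $c_i$ is disjoint from every curve appearing in $G(s(x))$.
Thus $q(x)$ and $G(s(x))$ lie in a common simplex of $\Gamma$.
The inclusion of $K$ is therefore homotopic to $G\circ s$, which factors through a cube.
\end{proof}

From now on, assume $\V\neq0$.
Let $\PP$ be the poset of all $C\leq\V$, and put $\PP^+=\PP-\{0\}$.
Chains in $\PP$ have bounded length by Lemma \ref{lemma-cb}(3).
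For $C\in\PP$, put $M(C)=C\cup\W$; this manifold has the Heegaard splitting $(C,\W;F)$.
Thus $\Z$ consists of those $C\in\PP^+$ for which $M(C)$ is reducible or $\partial$-reducible.

Filter $X=\Gamma(\V,\W)$ by $\lambda\mapsto F[\lambda-\Delta(\W)]$, and $Y=\Gamma(\V)$ by $\lambda\mapsto F[\lambda]$.
Then
$$X_{\leq C}=\Gamma(C,\W)\quad\text{and}\quad Y_{\leq C}=\Gamma(C).$$

\begin{lemma}\label{lemma-pushout}
If $C\in\PP^+-\Z$, then $X_{\leq C}=X_{<C}\cup Y_{\leq C}$ and $X_{<C}\cap Y_{\leq C}=Y_{<C}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a simplex of $X_{\leq C}$, and put $\sigma=\lambda-\Delta(\W)$.
It suffices to show that $F[\sigma]=C$ if and only if $F[\lambda]=C$.

Suppose that $F[\sigma]=C$, and let $e\in\lambda-\sigma$.
If $e$ were essential in $F_\sigma$, then a disk bounded by $e$ in $\W$, extended by a vertical annulus in $C$, would compress $\partial M(C)$.
So $e\in\Delta(C)$, and $F[\lambda]=C$.

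Conversely, suppose that $F[\lambda]=C$, and let $e\in\lambda-\sigma$.
The disks bounded by $e$ in $C$ and in $\W$ form a sphere, which bounds a ball in the irreducible manifold $M(C)$.
Let $R$ be the part of $F$ in this ball, so $\partial R=e$.
The ball contains no component of $\partial_-C$, so $\lambda$ cuts $R$ into planar pieces.
In the graph dual to this decomposition of $R$, the edges outside a spanning tree give a subset $\mu\subset\lambda$ such that $R-\mu$ is connected and planar.
Hence $e\in\Delta(F[\mu])$.
The curves of $\mu$ are non-separating and bound disks in $C$.
Since $M(C)$ contains no non-separating sphere, none of them belongs to $\Delta(\W)$.
Thus $\mu\subset\sigma$ and $e\in\Delta(F[\sigma])$.
As $e$ was arbitrary, $F[\sigma]=C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-model}]
If $\W$ is trivial, then $\V$ is the largest element of $\Z$, and both spaces are contractible.
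So assume that $\W$ is non-trivial.

Let $\Psi$ be the union of the order complexes of $\PP^+$ and of $\Z\cup\{0\}$.
These are cones with apexes $\V$ and $0$, and they intersect in $\Z$.
Hence $\Psi$ is homotopy equivalent to the suspension of $\Z$.
Filter $\Psi$ and $\PP^+$ by sending a chain to its largest element.

We construct $f:\Psi\to X$ by induction on skeleta, subject to the following condition.
\begin{itemize}
\item[($*$)] A chain with largest element $C$ is mapped into $\Gamma(C)$ if it does not contain $0$, and into $\Gamma(C,\W)$ if it does.
\end{itemize}
This is possible because these complexes are contractible, by Theorem \ref{theorem-mc} and Lemma \ref{lemma-haken}.
For the same reason, any map satisfying ($*$) on a subcomplex of $\Psi$ extends to such an $f$.

For $C\neq0$, both $\PP^+_{\leq C}$ and $Y_{\leq C}$ are contractible, and for $C=0$ both are empty.
By Lemma \ref{lemma-glue}, $f:\PP^+_{<C}\to Y_{<C}$ is a homotopy equivalence for every $C$.

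We now show, by induction on the height of $C$, that $f:\Psi_{\leq C}\to X_{\leq C}$ is a homotopy equivalence.
If $C\in\Z\cup\{0\}$, then $\Psi_{\leq C}$ is a cone with apex $C$ and $X_{\leq C}$ is contractible.
Otherwise,
$$\Psi_{\leq C}=\Psi_{<C}\cup\PP^+_{\leq C}\quad\text{and}\quad\Psi_{<C}\cap\PP^+_{\leq C}=\PP^+_{<C}.$$
The map $f$ carries this decomposition to the one in Lemma \ref{lemma-pushout}.
It is an equivalence on $\Psi_{<C}$ by induction and Lemma \ref{lemma-glue}, and on $\PP^+_{\leq C}$ and $\PP^+_{<C}$ by the previous paragraph.
So it is an equivalence on the union.
Taking $C=\V$ completes the proof.
\end{proof}

\section{The proof of Theorem \ref{theorem-main}}

Along a chain in $\Z$, the rank stays constant only at steps that add solid tori.
We will show that these steps contribute to the homotopy dimension only through stabilizations.

Let $k(C)$ be the stabilization number of $(C,\W;F)$.
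A canceling pair for $C$ is also one for every larger compression body, so $k(C)$ is non-decreasing in $C$.

Suppose that $A\leq C$ and $r(A)=r(C)$.
The cores of the solid tori in $C-A$ form a link $L\subset M(C)$, whose exterior is $M(A)$.
We then write $A=C_L$.
By Lemma \ref{lemma-rank}, the elements between $C_L$ and $C$ are exactly the $C_{L'}$ for sublinks $L'\subset L$.
We call $L$ \textit{local} if it is non-empty and lies in a ball in $M(C)$.
We denote its number of components by $|L|$.

\begin{lemma}\label{lemma-link}
Let $C\in\PP^+-\Z$, and suppose that $M(C)$ is neither $S^3$ nor a lens space.
\begin{enumerate}
\item $C_L\in\Z$ if and only if some non-empty sublink of $L$ lies in a ball disjoint from the rest of $L$.
\item If $L$ is local, then $k(C_L)+|L|\leq k(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=M(C)$, which is irreducible and $\partial$-irreducible.

(1) The boundary of such a ball is essential in the exterior of $L$, because $N\neq S^3$.
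Conversely, an essential sphere in the exterior bounds such a ball in $N$.
If the exterior were irreducible and $\partial$-reducible, one of the tori around $L$ would compress.
The exterior would then be a solid torus, and $N$ would be $S^3$ or a lens space.

(2) Destabilize $(C_L,\W;F)$ exactly $k(C_L)$ times.
Stabilization commutes with filling the tori around $L$, so it suffices to prove the following statement.

\textit{Suppose that $L$ lies in a ball in $N$, and that a Heegaard splitting of its exterior has all the tori around $L$ on the same side.
Then the splitting of $N$ obtained by filling them has stabilization number at least $|L|$.}

We induct on $|L|$, the case $L=\emptyset$ being trivial.
If $L\neq\emptyset$, the exterior is reducible.
By Theorem \ref{theorem-classical}, some essential sphere in it meets the Heegaard surface in one circle.
This sphere bounds a ball in $N$ containing a non-empty sublink $L_1$.
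So the splitting is a connected sum of a splitting of the exterior of $L_1$ in $S^3$ and a splitting of the exterior of $L-L_1$ in $N$.
The first summand has genus at least $|L_1|$, since one of its compression bodies has $|L_1|$ tori in $\partial_-$.
After filling, it contributes at least $|L_1|$ stabilizations by Waldhausen's theorem.
The second summand contributes at least $|L|-|L_1|$ by induction.
\end{proof}

For $C\in\PP^+$, define
\begin{gather*}
\Z(C)=\{A\in\Z:A\leq C\},\qquad \Z^\circ(C)=\{A\in\Z(C):r(A)<r(C)\},\\
d(C)=r(C)+k(C)-2 .
\end{gather*}

\begin{lemma}\label{lemma-dimension}
Let $C\in\PP^+$.
\begin{enumerate}[(a)]
\item $\hd\Z^\circ(C)\leq d(C)$.
\item If $C\in\Z$, then $\hd(\Z(C),\Z^\circ(C))\leq d(C)+1$.
\item If $C\notin\Z$ and $M(C)$ is neither $S^3$ nor a lens space, then $\hd(\Z(C),\Z^\circ(C))\leq d(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $r(C)$.
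At each rank we first prove (a) for all $C$, and then (b) and (c).

(a) If $r(C)=1$, then $\Z^\circ(C)$ is empty and $d(C)\geq-1$.
In general, build $\Z^\circ(C)$ one rank at a time.
Consider a chain whose largest element has rank $j<r(C)$.
By Lemma \ref{lemma-rank}(2), it lies in $\Z(A)$ for exactly one $A$ that has rank $j$ and is saturated in $C$.
So the $j$-th stage attaches $\Z(A)$ along $\Z^\circ(A)$ for each such $A$.
Since $r(A)<g-1$, the manifold $M(A)$ has non-empty boundary.
By induction, (b) or (c) applies to $A$ and gives
$$\hd(\Z(A),\Z^\circ(A))\leq d(A)+1\leq d(C).$$
Now (a) follows from (H2).

(b) Here $\Z(C)$ is a cone with apex $C$, so this follows from (a) and (H1).

(c) The elements of $\Z(C)-\Z^\circ(C)$ have the form $C_L$.
By Lemma \ref{lemma-link}(1), they include every $C_L$ with $L$ local.
Put
$$\Z'=\Z^\circ(C)\cup\{C_L:L\text{ is local}\}.$$

\ClaimN{A}{The inclusion $\Z'\to\Z(C)$ is a homotopy equivalence.}

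We apply Lemma \ref{lemma-quillen}(2).
For $x\in\Z'$, the poset $\{y\in\Z':y\geq x\}$ has a least element.
For $x=C_L\in\Z(C)-\Z'$, it is the poset of local sublinks of $L$, with the order reversed.
By Lemma \ref{lemma-link}(1), some non-empty sublink $L_*$ lies in a ball $B_*$ missing $L-L_*$.

Let $L'\subset L$ be local, lying in a ball $B'$.
By an isotopy fixing $L-L_*$, shrink $B_*$ until it misses $\partial B'$.
Then $B_*$ either lies in $B'$ or can be tubed to it.
So $L'\cup L_*$ is local.
The relations $L'\subset L'\cup L_*\supset L_*$ contract the poset, by Lemma \ref{lemma-quillen}(1).
This proves Claim A.

\medskip
It remains to bound $\hd(\Z',\Z^\circ(C))$.
A chain of $\Z'$ not contained in $\Z^\circ(C)$ consists of a chain
$$\tau=(C_{L_0}<\dots<C_{L_q}),\qquad L_0\supsetneq\dots\supsetneq L_q\ \text{ local},$$
preceded by a possibly empty chain in $\Z^\circ(C_{L_0})$.
So $\Z'$ is obtained from $\Z^\circ(C)$ by attaching the joins $\tau*\Z^\circ(C_{L_0})$ along $\partial\tau*\Z^\circ(C_{L_0})$, in order of increasing $q$.
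We have $q+1\leq|L_0|$ and $r(C_{L_0})=r(C)$.
By (a), (H3) and (H1), each of these pairs has homotopy dimension at most
$$q+1+d(C_{L_0})\leq r(C)+|L_0|+k(C_{L_0})-2 .$$
This is at most $d(C)$ by Lemma \ref{lemma-link}(2).
Together with (H2) and Claim A, this proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
If $M$ is reducible or $\partial$-reducible, then $\D(F)$ is contractible by Lemma \ref{lemma-haken}.
Assume that it is neither.
If $\V$ is trivial, then so is $\W$, and $\D(F)$ is empty.
So assume $\V\in\PP^+-\Z$.

The elements of $\Z$ have heights between $1$ and $2g-2$, so $\dim\Z\leq2g-3$.
Theorem \ref{theorem-model} gives $\hd\D(F)\leq2g-2$.
For $M=S^3$ we have $k=g$, so this is the bound $g+k-2$.
If $M$ is neither $S^3$ nor a lens space, then (a) and (c) of Lemma \ref{lemma-dimension} give $\hd\Z\leq d(\V)$.
Hence
$$\hd\D(F)\leq r(\V)+k-1\leq g+k-2 .$$

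A $d$-connected complex of dimension at most $d$ is contractible.
So the index, when it is defined, is at most $\hd\D(F)+1$.
Finally, if $k=0$, then $M$ is not a lens space by Theorem \ref{theorem-classical}.
\end{proof}

For unstabilized splittings, the small model can be written down explicitly.

\begin{corollary}\label{corollary-unstabilized}
Suppose that $F$ is unstabilized, $\V\neq0$, and $M$ is irreducible and $\partial$-irreducible.
Let $\Z^s$ be the set of elements of $\Z$ that are saturated in $\V$.
Then $\dim\Z^s\leq g-3$, and the inclusion $\Z^s\to\Z$ is a homotopy equivalence.
Hence $\D(F)$ is homotopy equivalent to the suspension of $\Z^s$.
In particular:
\begin{enumerate}
\item If $g=3$, then $\Z^s$ is discrete. The complex $\D(F)$ is contractible if $\Z^s$ is one point, and $F$ is critical if $\Z^s$ has more than one point.
\item If $g=4$, then $\Z^s$ is a graph. The complex $\D(F)$ is contractible if and only if this graph is a tree.
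The index is $1$ if the graph is empty, $2$ if it is disconnected, and $3$ if it is connected and contains a cycle.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $A\in\Z$, and let $C$ be its saturation in $\V$.
By Theorem \ref{theorem-classical}, $M(C)$ is neither $S^3$ nor a lens space.
Suppose that $C\notin\Z$, and write $A=C_L$.
By Lemma \ref{lemma-link}, $L$ has a local sublink, and so $k(C)\geq1$.
This contradicts $k(\V)=0$.
Thus saturation retracts $\Z$ onto $\Z^s$, and Lemma \ref{lemma-quillen}(1) applies.
The rank strictly increases along a chain in $\Z^s$.
It takes values between $1$ and $r(\V)-1\leq g-2$, because $\V\notin\Z$.
The remaining statements follow from Theorem \ref{theorem-model}.
\end{proof}

\section{The proof of Theorem \ref{theorem-sharp}}

\begin{proof}[Proof of Theorem \ref{theorem-sharp}(1)]
Put $n=g-1$.
The manifold of \cite{BJ} is a cyclic union, along tori, of $n$ copies of the exterior of a two-component two-bridge link.
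Bachman and Johnson prove that it has a Heegaard surface of genus $n+1$ and index $n$.
Their link exterior contains no essential disk or annulus.
So the link is neither split nor a torus link, and it is hyperbolic by \cite{Me}.
Thus the manifold is irreducible, and its JSJ decomposition has $n$ pieces that are not Seifert fibered.
By a theorem of Scharlemann and Schultens \cite{SS}, a closed, irreducible manifold of Heegaard genus $h$ has at most $h-1$ such pieces.
Hence the surface has minimal genus, and it is unstabilized.
\end{proof}

For (2), put $n=g-k-1\geq1$.
All homology below has coefficients in $\mathbb{Z}/2$.
Let $B$ be a closed surface, possibly non-orientable, with $\chi(B)=2-n$.
Let $p:M\to B$ be a circle bundle with orientable total space and even Euler number, non-zero if $n=1$.
Then $M$ is irreducible, being aspherical for $n\geq2$ and covered by a lens space for $n=1$.
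The Gysin sequence shows that $H_1(M)$ has rank $n+1$.

Decompose $B$ into a $0$-handle $h^0$, $1$-handles $h_1,\dots,h_n$ and a $2$-handle $h^2$.
Trivialize the bundle over each $h_j$, and divide the fiber into two arcs $I_+$ and $I_-$.
Then
$$\V_0=p^{-1}(h^0)\cup\bigcup_j(h_j\times I_+),\qquad \W_0=p^{-1}(h^2)\cup\bigcup_j(h_j\times I_-)$$
are solid tori with $n$ $1$-handles attached.
They form a splitting $(\V_0,\W_0;F_0)$ of genus $n+1$.
This genus is minimal, by the rank of $H_1(M)$.
Hence the $k$-fold stabilization $(\V_k,\W_k;F_k)$ has genus $g$ and stabilization number exactly $k$.
Put $\Gamma_k=\Gamma(\V_k,\W_k)$.
We must show that $\widetilde H_{n+2k-1}(\Gamma_k)\neq0$.

Define
$$\alpha_j=\partial(\text{cocore of }h_j\times I_+)\in\Delta(\V_0),\qquad \beta_j=\partial(\text{core of }h_j\times I_-)\in\Delta(\W_0).$$
The curves $\alpha_j$ and $\beta_j$ cross in two points, and there are no other intersections.
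The $\alpha_j$ are independent in $H_1(F_0)$, and so are the $\beta_j$.
No curve bounds disks on both sides of $F_0$, since $M$ is irreducible and $F_0$ is unstabilized.
So, as in \cite{BJ}, the join
$$O=\{\alpha_1,\beta_1\}*\dots*\{\alpha_n,\beta_n\}$$
is an $(n-1)$-sphere in $\Gamma_0$.

\begin{lemma}\label{lemma-base}
The class of $O$ in $\widetilde H_{n-1}(\Gamma_0)$ is non-zero.
\end{lemma}

\begin{proof}
For a proper subset $I\subset\{1,\dots,n\}$, let $C_I=F_0[\{\alpha_i:i\in I\}]$.
It is saturated in $\V_0$, because $\partial_-C_I$ is connected of genus at least two.
For $j\notin I$, the curve $\beta_j$ is essential in $\partial_-C_I$ and gives a compressing disk for $\partial M(C_I)$.
So the $C_I$ with $I\neq\emptyset$ form a subposet $S\subset\Z^s$.
By the independence of the $\alpha_i$, they are ordered exactly as the subsets $I$ are, so $S$ is an $(n-2)$-sphere.
Corollary \ref{corollary-unstabilized} gives $\dim\Z^s\leq n-2$, and hence $S$ is non-zero in $\widetilde H_{n-2}(\Z^s)=\widetilde H_{n-2}(\Z)$.
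Its suspension $S'\subset\Psi$, with apexes $\V_0$ and $0$, is therefore non-zero in $\widetilde H_{n-1}(\Psi)$.

We can choose the equivalence $f$ in the proof of Theorem \ref{theorem-model} so that $f(S')\subset O$.
Indeed, consider a chain of $S'$ with largest element $C_I$.
If it does not contain $0$, map it into the simplex $\{\alpha_i:i\in I\}$.
If it contains $0$, map it into the subcomplex of $O$ spanned by these $\alpha_i$ and all the $\beta_j$, which is a cone with apex any $\beta_j$, $j\notin I$.
Map the chains with largest element $\V_0$ into the simplex $\{\alpha_1,\dots,\alpha_n\}$.
These targets are contractible and compatible with passing to faces, so such a map exists on $S'$, and it satisfies ($*$).
The non-zero class $f_*[S']$ is then a multiple of $[O]$.
\end{proof}

We now raise the dimension of this cycle by two at each stabilization.
The construction is a cyclic version of the spheres that Broaddus \cite{Br} and Birman, Broaddus and Menasco \cite{BBM} built from chains of curves.

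\begin{lemma}\label{lemma-necklace}
Put $m=2k+2$.
There are curves $a_i\subset F_k$, $i\in\mathbb{Z}/m$, disjoint from $\alpha_j$ and $\beta_j$ for $j\geq2$, with the following properties.
\begin{enumerate}
\item $a_i\in\Delta(\V_k)$ for odd $i$, and $a_i\in\Delta(\W_k)$ for even $i$.
\item For each $i$ there is one crossing of $a_i$ with $a_{i+1}$, and the curves meet only in these $m$ points.
\item The odd-numbered curves together with $\alpha_2,\dots,\alpha_n$ are independent in $H_1(F_k)$, and so are the even-numbered curves.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$, take $a_1=\alpha_1$ and $a_2=\beta_1$.
For $k\geq1$, number the curves in $F_{k-1}$ as $a_3',\dots,a_m'$.
Stabilize by replacing a small disk around a crossing of $a_m'$ and $a_3'$ with a once-punctured torus $T$.
View $T$ as a square with opposite sides identified and a neighborhood of the corner removed.
Let the canceling pair be the horizontal midline $a_1\in\Delta(\V_k)$ and the vertical midline $a_2\in\Delta(\W_k)$.
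Route $a_3'$ through $T$ along the horizontal side and $a_m'$ along the vertical side, and call the results $a_3$ and $a_m$.
Leave the other curves unchanged.
Then (2) holds.
Compressing along $a_1$ turns $a_3$ back into $a_3'$, and compressing along $a_2$ turns $a_m$ back into $a'_m$.
This gives (1) and (3).
\end{proof}

For a proper non-empty subset $J\subset\mathbb{Z}/m$, let $R_J$ be a regular neighborhood of $\bigcup_{i\in J}a_i$.
The components of $R_J$ are the surfaces $R_I$, where $I$ ranges over the \textit{runs} of $J$, that is, its maximal subsets of consecutive indices.
There are two cases.
\begin{itemize}
\item If $|I|$ is even, then $R_I$ has one boundary curve and genus $|I|/2\leq k$.
Cutting along the odd-numbered curves makes $R_I$ planar.
So $\partial R_I$ is a separating curve in $\Delta(\V_k)$.
\item If $|I|$ is odd, then $R_I$ has two boundary curves.
The curves $a_i$, $i\in I$, having the parity of the ends of $I$ cut $R_I$ into two planar pieces.
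So each boundary curve is homologous to the sum of these $a_i$, and bounds a disk on the same side as they do.
It is non-separating by Lemma \ref{lemma-necklace}(3).
\end{itemize}
In either case, the boundary curves are vertices of $\Gamma_k$.

Choose a component $y(J)$ of $\partial R_J$ for every $J$.
The proper non-empty subsets of $\mathbb{Z}/m$ form a poset homeomorphic to $S^{m-2}$.
Nested subsets have neighborhoods with disjoint boundaries, so $y$ is a simplicial map from this sphere to $\Gamma_k$.
Joining it with $\{\alpha_2,\beta_2\}*\dots*\{\alpha_n,\beta_n\}$ gives a cycle $z_k$ of dimension $n+2k-1$.
Any two choices of $y$ are contiguous, so the class $[z_k]$ does not depend on the choice.
Note that $z_0=O$.

\begin{lemma}\label{lemma-step}
For $k\geq1$, there is a homomorphism
$$\widetilde H_{n+2k-1}(\Gamma_k)\to\widetilde H_{n+2k-3}(\Gamma_{k-1})$$
taking $[z_k]$ to $[z_{k-1}]$.
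\end{lemma}

\begin{proof}
Let $T=R_{\{1,2\}}$ be the torus of Lemma \ref{lemma-necklace}, and put $c=\partial T$.
The curve $c$ bounds disks on both sides of $F_k$.
The link of the edge $\{a_1,c\}$ in $\Gamma_k$ consists of curves in $F_k-T$.
Replacing $T$ by a disk maps this link simplicially to $\Gamma_{k-1}$.
Define $\Theta$ on simplices as follows.
If a simplex contains $a_1$ and $c$, delete these two vertices and map the rest to $\Gamma_{k-1}$; otherwise send it to zero.
Then $\Theta$ is a map of augmented chain complexes mod $2$, and it lowers degree by two.

Whenever $J\not\subset\{1,2\}$, choose $y(J)$ in $\partial R_I$ for a run $I\not\subset\{1,2\}$.

\ClaimN{B}{$y(J)=a_1$ only for $J=\{1\}$, and $y(J)=c$ only for $J=\{1,2\}$.}

This is clear for $J\subset\{1,2\}$, so let $I$ be the run chosen above.
Suppose that $|I|$ is odd.
Then $y(J)$ is non-separating, so $y(J)\neq c$.
If the ends of $I$ are odd, then $y(J)\neq a_1$ by Lemma \ref{lemma-necklace}(3).
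If they are even, then $y(J)\in\Delta(\W_k)$, whereas $a_1\notin\Delta(\W_k)$ because it crosses $a_2$ once.

Suppose that $|I|$ is even.
Then $y(J)$ is separating, so $y(J)\neq a_1$.
If $y(J)=c$, then $R_I$ is isotopic to $T$, since its genus is at most $k<g-1$.
In particular $|I|=2$.
A non-separating curve in $T$ that bounds a disk in $\V_k$ has zero algebraic intersection with $a_1$, so it is $a_1$.
Likewise for $\W_k$ and $a_2$.
Lemma \ref{lemma-necklace}(3) then forces $I=\{1,2\}$, a contradiction.
This proves Claim B.

\medskip
The curves $\alpha_j$ and $\beta_j$ with $j\geq2$ also differ from $a_1$ and $c$, for the same reasons.
Hence only the maximal chains
$$\{1\}\subset\{1,2\}\subset J_3\subset\dots\subset J_{m-1}$$
contribute to $\Theta(z_k)$.
The map $J\mapsto J'=J-\{1,2\}$ identifies them with the maximal chains of proper non-empty subsets of $\{3,\dots,m\}$.
Replacing $T$ by a disk turns $R_J$ into the neighborhood $R_{J'}\subset F_{k-1}$ of the curves $a_i'$, $i\in J'$, possibly together with a disjoint disk.
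It turns $y(J)$ into a component of $\partial R_{J'}$.
Therefore $\Theta(z_k)$ is a representative of $[z_{k-1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-sharp}(2)]
By Lemmas \ref{lemma-base} and \ref{lemma-step} and induction, $[z_k]\neq0$ for every $k$.
Its degree is $n+2k-1=g+k-2$, and $\Gamma_k$ is homotopy equivalent to $\D(F_k)$.
\end{proof}

\end{document}
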